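\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Vhat}{\hat{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\intp}{\int dp\,}
\newcommand{\intx}{\int dx\,}

\begin{document}

\title[The Ground State of the Bogoliubov Energy Functional]{The Ground State of the Bogoliubov Energy Functional: Uniqueness and Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

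\begin{abstract}
We prove that the Bogoliubov energy functional has exactly one minimizer at every density and in every dimension. The interaction may be any nonzero potential with $V\geq0$ and $\Vhat\geq0$ that is the sum of an integrable function and a function with integrable Fourier transform. This includes the charged Bose gas. For integrable potentials, there is also exactly one minimizer at every chemical potential. The condensate contains more than two thirds of the particles, and this constant is optimal. Neither of the two sign conditions can be omitted.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The condensation of an ideal Bose gas has been understood for a century. For interacting particles, the standard description is Bogoliubov's approximate theory from 1947 \cite{Bog}, in which the condensate is accompanied by pairs of particles with opposite momenta. Girardeau and Arnowitt made this picture variational by evaluating the full Hamiltonian in pair states \cite{GA}, and Girardeau applied the method to the charged Bose gas \cite{Gir}. In the thermodynamic limit, an ansatz of this kind leads to the Bogoliubov free energy functional. It was written down by Critchley and Solomon \cite{CS} and analyzed by Napi\'orkowski, Reuvers and Solovej \cite{NRS1,NRS2}.

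The existence of minimizers was established in \cite{NRS1} for sufficiently regular radial potentials with $V\geq0$ and $\Vhat\geq0$. At zero temperature and in three dimensions, Oldenburg \cite{Old} reduced the assumptions to these two sign conditions and $V,\Vhat\in L^1$. He also showed that the condensate fraction exceeds $1/2$, and he asked whether the analysis can be adapted to the Coulomb interaction with a neutralizing background.

The functional is not convex, and these works do not decide whether the ground state is unique. At positive temperature there can be two minimizers \cite{NRS1,NRS2}. For the lattice version of the model, Mokrza\'nski and Napi\'orkowski obtained uniqueness in regimes without a condensate \cite{MN}. In the study of related variational states by S\"ut\H{o} and Sz\'epfalusy \cite{SS}, uniqueness enters as an assumption.

Here we prove uniqueness at zero temperature, together with existence for a class of potentials that contains the Coulomb potential. We work in $\RR^d$, $d\geq1$, and include the factor $(2\pi)^{-d}$ in the measure $dp$, so that $\Vhat(p)=\intx V(x)e^{-ip\cdot x}$ has the inverse $\check f(x)=\intp f(p)e^{ip\cdot x}$. A state consists of the momentum distribution $\gamma$ of the particles outside the condensate, a real pairing function $\alpha$ and the condensate density $\rho_0$. The set of states is
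\begin{equation}
\DD\coloneqq\{(\gamma,\alpha,\rho_0)\mid\gamma\in L^1(\RR^d,(1+p^2)dp),\ \gamma\geq0,\ \alpha^2\leq\gamma^2+\gamma,\ \rho_0\geq0\}.
\end{equation}
The total density is $\rho\coloneqq\rho_0+\rho_\gamma$ with $\rho_\gamma\coloneqq\intp\gamma(p)$, and $\DD(\rho)$ denotes the states of total density $\rho$. Define
\begin{equation}\label{eqE}
\begin{split}
\EE(\gamma,\alpha,\rho_0)&\coloneqq\intp p^2\gamma(p)+\rho_0\intp\Vhat(p)(\gamma(p)+\alpha(p))\\
&\quad+\frac12\int dp\,dq\,\Vhat(p-q)\bigl(\gamma(p)\gamma(q)+\alpha(p)\alpha(q)\bigr).
\end{split}
\end{equation}
For singular potentials the integrals are understood as in \eqref{eqEprecise} below. If $V$ is integrable, the Bogoliubov energy functional at chemical potential $\mu$ is
\begin{equation}
\FF(\gamma,\alpha,\rho_0)\coloneqq\EE(\gamma,\alpha,\rho_0)+\frac{\Vhat(0)}{2}\rho^2-\mu\rho .
\end{equation}
At fixed density the two functionals differ by a constant. If $V$ is not integrable, the infinite term $\Vhat(0)\rho^2/2$ is cancelled by a neutralizing background, and $\EE$ is the energy of the resulting jellium model.

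\begin{theorem}[Existence and uniqueness of the ground state]\label{thmMain}
Let $d\geq1$ and assume
\begin{equation}\label{eqV}
V\geq0,\quad\Vhat\geq0,\quad V\not\equiv0,\quad V=V_1+V_2\ \text{ with }\ V_1\in L^1(\RR^d),\ \Vhat_2\in L^1(\RR^d).
\end{equation}
\begin{enumerate}
\item For every $\rho>0$, the functional $\EE$ has exactly one minimizer in $\DD(\rho)$.
\item If $V\in L^1(\RR^d)$, then for every $\mu\in\RR$ the functional $\FF$ has exactly one minimizer in $\DD$.
\end{enumerate}
\end{theorem}

All potentials $\abs{x}^{-s}$ with $0<s<d$ satisfy \eqref{eqV}, as one sees by splitting $\abs{x}^{-s}=c\int_0^\infty dt\,t^{s/2-1}e^{-tx^2}$ at $t=1$. In particular, the first statement answers the question about the Coulomb interaction in \cite{Old}. The second statement contains the main theorem of \cite{Old}, removes the assumption $\Vhat\in L^1$ from it and adds uniqueness. Write $e(\rho)\coloneqq\inf_{\DD(\rho)}\EE$.

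\begin{corollary}[Properties of the ground state]\label{corMain}
Assume \eqref{eqV}, let $\rho>0$, and let $(\gamma,\alpha,\rho_0)$ be the minimizer in $\DD(\rho)$.
\begin{enumerate}
\item We have $\alpha^2=\gamma^2+\gamma$ almost everywhere. Both $\gamma$ and $\alpha$ are invariant under all orthogonal maps that leave $V$ invariant.
\item We have $\rho_0>\frac23\rho$.
\item If $V\in L^1$, then $\gamma(p)\leq C(1+p^2)^{-2}$ for some constant $C$.
\item If $V\in L^1$, the ground state energy $\bar e(\rho)\coloneqq e(\rho)+\Vhat(0)\rho^2/2$ is strictly convex and continuously differentiable on $(0,\infty)$. Its derivative maps $(0,\infty)$ onto itself, and $(\gamma,\alpha,\rho_0)$ is the minimizer of $\FF$ for $\mu=\bar e'(\rho)$.
\end{enumerate}
\end{corollary}

Thus the two ensembles are equivalent, and the model has no first-order phase transition at zero temperature. One might hope that Theorem \ref{thmMain} needs only one of the two sign conditions, or that the constant $2/3$ can be increased. Neither is true.

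\begin{theorem}[Optimality]\label{thmOpt}\leavevmode
\begin{enumerate}
\item For every $d\geq1$ and $\epsilon>0$, there are a Schwartz function $V$ satisfying \eqref{eqV} and a density $\rho>0$ for which the minimizer has $\rho_0<(\frac23+\epsilon)\rho$.
\item Let $V_0$ be a real Schwartz function with $\Vhat_0\geq0$ that takes a negative value, and let $V=\lambda V_0$ with $\lambda$ large. For all sufficiently small $\rho>0$, the functional $\EE$ has either no minimizer or at least two minimizers in $\DD(\rho)$.
\item There are an even potential $0\leq V\in C_c^\infty(\RR^3)$ and $\mu>0$ such that $\FF$ is bounded from below but has no minimizer.
\end{enumerate}
\end{theorem}

The existence proof follows the scheme of \cite{NRS1,Old}: we minimize under a cutoff on $\gamma$, use convexity at fixed $\rho_0$, and then remove the cutoff. From \cite{Old} we take the cutoff $\gamma\leq\kappa$ and two trial state arguments. One translates $\gamma$ and $\alpha$ in momentum space, and the other transfers particles into the condensate. We refine the second by scaling two parts of $\alpha$ with different powers, which gives $\rho_0>2\rho_\gamma$ in place of $\rho_0>\rho_\gamma$. The translation argument then yields the bound $A-\abs{B}\geq p^2/2$ for the derivatives $A$ and $B$ of the energy with respect to $\gamma$ and $\alpha$. This bound does not depend on $V$ or $\rho$, and it allows us to remove the cutoff for singular potentials.

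The main new step is the proof of uniqueness. To bound the energy of a state with condensate density $t\rho_0$, $t\leq1$, we expand the quadratic terms around $(t\gamma,t\alpha)$, where $(\gamma,\alpha,\rho_0)$ is a minimizer. This produces a gain and a loss, both of order $(1-t)^2$. The bound on $A-\abs{B}$ shows that the gain exceeds the loss at each momentum separately.

\section{Preliminaries}

Assumption \eqref{eqV} is in force everywhere except in Section \ref{secEx}. Since $V$ and $\Vhat$ are real, $V$ is even, and we may take $V_1$ and $V_2$ to be real and even. Note that $V_2$ and $\Vhat_1$ are bounded.

For any state we write
\begin{equation}\label{eqhb}
\alpha=h+b,\qquad h\coloneqq\sgn(\alpha)\min(\abs{\alpha},\gamma).
\end{equation}
The condition $\alpha^2\leq\gamma^2+\gamma$ gives
\begin{equation}\label{eqhbbounds}
\abs{h}\leq\gamma,\qquad b^2+2\gamma\abs{b}\leq\gamma,\qquad\abs{b}\leq\min(\tfrac12,\sqrt\gamma),\qquad\gamma+\alpha\geq-\abs{b}.
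\end{equation}
Hence $h\in L^1$ and $\check b\in H^1$. For real functions $f\in L^1+L^2$ let
\[
Q(f)\coloneqq\intx V\abs{\check f}^2\in[0,\infty].
\]
If $Q(f)$ and $Q(g)$ are finite, we set
\begin{equation}
Q(f,g)\coloneqq\intx V\,\overline{\check f}\,\check g,\qquad\Vhat*f\coloneqq\hat{V\check f},\qquad L(f)\coloneqq\intx V_1\check f+\intp\Vhat_2f,
\end{equation}
where $L(f)$ is used only for $f$ bounded from below. These quantities are real because the potentials are even. The next lemma shows that they are well defined.

\begin{lemma}[Interaction terms]\label{lemInt}
Let $f\in L^1+L^2$ be real with $Q(f)<\infty$.
\begin{enumerate}
\item We have $V\check f\in L^1+L^2$, $V_1\check f\in L^1$ and $\norm{\Vhat*f}_{L^2+L^\infty}\leq CQ(f)^{1/2}$. With $U\coloneqq\max(\Vhat_2,0)\in L^1$, we can write
\begin{equation}\label{eqL0}
L(f)=L_0(f)+\intp Uf,\qquad\abs{L_0(f)}\leq C\bigl(Q(f)^{1/2}+\norm{f}_{L^1+L^2}\bigr),
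\end{equation}
where $L_0$ is linear. In particular, $L(f)\in(-\infty,\infty]$ if $f$ is bounded from below.
\item Let $0\leq\gamma\in L^1$ with $Q(\gamma)<\infty$, and let $\abs{h}\leq\gamma$. Then $Q(h)\leq Q(\gamma)$, $\Vhat*\gamma\geq0$, and
\begin{equation}\label{eqQh}
Q(h,f)=\intp h\,(\Vhat*f)
\end{equation}
with an absolutely convergent integral. Moreover, $Q(\gamma\one_{\{\gamma>n\}})\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $V\leq\abs{V_1}+C$ we get $\sqrt V\in L^2+L^\infty$, which gives the claims on $V\check f$ and $\Vhat*f$. From $\abs{V_1}\leq V+C$ we get
\[
\abs{V_1}\leq\abs{V_1}^{1/2}V^{1/2}+\min(\abs{V_1},C).
\]
The last function is in $L^1\cap L^2$, so $\norm{V_1\check f}_1$ obeys the bound in \eqref{eqL0}. The negative part of $\Vhat_2=\Vhat-\Vhat_1$ lies in $L^1\cap L^\infty$, and its contribution obeys the same bound.

For the second part, note that $V_\epsilon\coloneqq Ve^{-\epsilon x^2}$ is integrable with $\Vhat_\epsilon\geq0$, and that
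\[
\intx V_\epsilon\overline{\check g_1}\check g_2=\int dp\,dq\,\Vhat_\epsilon(p-q)g_1(p)g_2(q)
\]
for real $g_1,g_2\in L^1$. Letting $\epsilon\to0$ gives $Q(h)\leq Q(\gamma)$. It also gives $Q(g_1,g_2)\geq0$ for nonnegative $g_i\in L^1$ with $Q(g_i)<\infty$.

Every real $g\in L^1\cap L^2$ has $Q(g)<\infty$, and $Q(g,f)=\intp g\,(\Vhat*f)$ by Parseval's formula. Thus $\Vhat*\gamma\geq0$. Choosing $g=\sgn(\Vhat*f)\gamma\one_{\{\gamma\leq n\}}$ and letting $n\to\infty$ shows $\intp\gamma\abs{\Vhat*f}\leq Q(\gamma)^{1/2}Q(f)^{1/2}$. The inverse Fourier transforms of $h\one_{\{\gamma\leq n\}}$ are bounded in $L^2(Vdx)$ and converge pointwise to $\check h$. They therefore converge weakly, which proves \eqref{eqQh}. Finally, with $g=\gamma\one_{\{\gamma>n\}}$ we have $Q(g)\leq Q(g,\gamma)=\intp g\,(\Vhat*\gamma)\to0$.
\end{proof}

Two decompositions of $V$ as in \eqref{eqV} differ by an integrable function with integrable Fourier transform, so $L$ does not depend on the decomposition. If $f$ is integrable, then $L(f)=\intp\Vhat f$. With $K(\gamma)\coloneqq\intp p^2\gamma$, the precise meaning of \eqref{eqE} is
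\begin{equation}\label{eqEprecise}
\EE(\gamma,\alpha,\rho_0)=K(\gamma)+\rho_0L(\gamma+\alpha)+\tfrac12Q(\gamma)+\tfrac12Q(\alpha).
\end{equation}
Here $\EE\coloneqq\infty$ if $Q(\gamma)+Q(\alpha)=\infty$, and $0\cdot\infty\coloneqq0$. For $V,\Vhat\in L^1$, the integrals in \eqref{eqE} converge absolutely and the two expressions agree. At fixed $\rho_0$, both the constraint and the energy are convex in $(\gamma,\alpha)$.

\begin{lemma}[Lower bound]\label{lemLower}
For every $R>0$ there is a constant $C_R$ such that all states with $\rho\leq R$ and finite energy satisfy
\begin{align*}
L(\gamma+\alpha)&\geq-C_R\bigl(1+Q(\gamma)^{1/2}+Q(\alpha)^{1/2}\bigr),\\
\EE(\gamma,\alpha,\rho_0)&\geq K(\gamma)+\tfrac14Q(\gamma)+\tfrac14Q(\alpha)-C_R .
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eqL0}, since $\gamma+\alpha\geq-1/2$ and $\norm{\gamma+\alpha}_{L^1+L^2}\leq2\rho_\gamma+\sqrt{\rho_\gamma}$. It implies the second after enlarging $C_R$.
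\end{proof}

We also recall Bogoliubov's minimization for a single momentum. Let
\[
\Gamma\coloneqq\{(g,a)\in\RR^2\mid g\geq0,\ a^2\leq g^2+g\}.
\]
If $A>\abs{B}$ and $E\coloneqq\sqrt{A^2-B^2}$, then $A(g+\frac12)+Ba\geq E\bigl((g+\frac12)^2-a^2\bigr)^{1/2}\geq E/2$ on $\Gamma$. By the cases of equality, $Ag+Ba$ has the unique minimizer
\begin{equation}\label{eqBog}
\gamma=\frac{A-E}{2E},\qquad\alpha=-\frac{B}{2E},\qquad\text{with}\qquad A\gamma+B\alpha=\frac{E-A}{2}=-E\gamma .
\end{equation}

\section{Restricted Problem}

Fix $\rho>0$. For $1\leq\kappa\leq\infty$ define
\[
\DD_\kappa(\rho)\coloneqq\{(\gamma,\alpha,\rho_0)\in\DD(\rho)\mid\gamma\leq\kappa\},\qquad e_\kappa(\rho)\coloneqq\inf_{\DD_\kappa(\rho)}\EE .
\]
The value $\kappa=\infty$ is the full problem. Constants $c,C>0$ may depend on $V$ and $\rho$, but not on $\kappa$.

\begin{lemma}[A priori bounds]\label{lemApriori}
We have $e_\kappa(\rho)\leq e_1(\rho)<0$. All states in $\DD(\rho)$ with energy at most $e_1(\rho)/2$ satisfy
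\[
K(\gamma)+Q(\gamma)+Q(\alpha)\leq C,\qquad\rho_0\geq c,\qquad c\leq-L(\gamma+\alpha)\leq C .
\]
\end{lemma}

\begin{proof}
Choose a ball $\Omega$ with $\int_\Omega dp\,\Vhat>0$. The state $(\epsilon^2\one_\Omega,-\epsilon\one_\Omega,\rho-\epsilon^2\abs{\Omega})$ has energy $-\epsilon\rho\int_\Omega dp\,\Vhat+O(\epsilon^2)$, so $e_1(\rho)<0$. The upper bounds follow from Lemma \ref{lemLower}. The lower bounds then follow from $\rho_0L(\gamma+\alpha)\leq e_1(\rho)/2$.
\end{proof}

We call a family $(\gamma_n)$ uniformly integrable if $\sup_n\int_\Omega dp\,\gamma_n\to0$ as $\abs{\Omega}\to0$. A state is even if $\gamma$ and $\alpha$ are even.

\begin{lemma}[Compactness]\label{lemComp}
Let $1\leq\kappa\leq\infty$. If there is a minimizing sequence $(\gamma_n,\alpha_n,\rho_{0,n})$ in $\DD_\kappa(\rho)$ with $(\gamma_n)$ uniformly integrable, then there is an even minimizer in $\DD_\kappa(\rho)$. In particular, this is the case for every finite $\kappa$.
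\end{lemma}

\begin{proof}
Write $\alpha_n=h_n+b_n$ as in \eqref{eqhb}. The bound on the kinetic energy makes $(\gamma_n)$ and $(h_n)$ tight. By the Dunford--Pettis theorem \cite[Theorem 4.30]{Bre} and Lemma \ref{lemApriori}, along a subsequence $\rho_{0,n}\to\rho_0>0$ and $(\gamma_n,h_n,b_n,\check\gamma_n,\check\alpha_n)$ converges weakly in
\[
L^1\times L^1\times L^2\times L^2(Vdx)\times L^2(Vdx).
\]
Let $\gamma,h,b$ be the first three limits and $\alpha\coloneqq h+b$. Then $\rho_0+\rho_\gamma=\rho$. As $L(\gamma_n+\alpha_n)$ is bounded, we also have $\EE(\gamma_n,\alpha_n,\rho_0)\to e_\kappa(\rho)$.

By Mazur's lemma \cite[Corollary 3.8]{Bre}, convex combinations of the tails of the sequence converge in norm and, along a subsequence, almost everywhere. By convexity, the upper limit of their energies is at most $e_\kappa(\rho)$, and the pointwise constraints hold for $(\gamma,\alpha)$. Convergence in $L^1+L^2$ implies local $L^2$ convergence of the inverse Fourier transforms, so the last two limits are $\check\gamma$ and $\check\alpha$. Thus the terms $Q$ and $L_0$ converge. Fatou's lemma applies to $K$ and, since $\gamma_n+\alpha_n\geq-1/2$, to the term containing $U$. Hence $(\gamma,\alpha,\rho_0)$ is a minimizer. Its reflection under $p\mapsto-p$ has the same energy, and the average of the two is an even minimizer.
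\end{proof}

\begin{theorem}[Properties of minimizers]\label{thmProp}
Let $1\leq\kappa\leq\infty$ and let $(\gamma,\alpha,\rho_0)$ be an even minimizer in $\DD_\kappa(\rho)$. Define $\nu\coloneqq-L(\gamma+\alpha)>0$ and
\begin{equation}\label{eqAB}
A\coloneqq p^2+\nu+\rho_0\Vhat+\Vhat*\gamma,\qquad B\coloneqq\rho_0\Vhat+\Vhat*\alpha .
\end{equation}
Then $\rho_0>2\rho_\gamma$, and for almost every $p$
\begin{equation}\label{eqABbound}
A(p)\geq p^2,\qquad A(p)-\abs{B(p)}\geq\frac{p^2}{2}.
\end{equation}
Furthermore, for almost every $p$ the pair $(\gamma(p),\alpha(p))$ minimizes $A(p)g+B(p)a$ among all $(g,a)\in\Gamma$ with $g\leq\kappa$.
\end{theorem}

\begin{proof}
Step 1: We begin with the condensate fraction. Write $\alpha=h+b$ and consider, for $0<\lambda\leq1$,
\[
\gamma_\lambda\coloneqq\lambda^2\gamma,\qquad\alpha_\lambda\coloneqq\lambda^2h+\lambda b,\qquad\rho_{0,\lambda}\coloneqq\rho_0+(1-\lambda^2)\rho_\gamma .
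\]
By \eqref{eqhbbounds},
\[
\alpha_\lambda^2\leq\lambda^4\gamma^2+\lambda^2(2\gamma\abs{b}+b^2)\leq\gamma_\lambda^2+\gamma_\lambda,
\]
so these states lie in $\DD_\kappa(\rho)$. Lemma \ref{lemInt} shows that $Q(h)$, and hence $Q(b)$, is finite. As $b$ is bounded, $L(b)$ is finite, and so is $L(\gamma+h)=-\nu-L(b)$. The energy is thus a polynomial in $\lambda$. Its derivative at $\lambda=1$ cannot be positive, which reads
\[
0\geq2K(\gamma)+2\nu\rho_\gamma+\rho_0\bigl(L(\gamma+h)-\nu\bigr)+2Q(\gamma)+Q(\alpha)+Q(\alpha,h).
\]
Now $L(\gamma+h)=\intp\Vhat(\gamma+h)\geq0$ and $Q(\alpha)+Q(\alpha,h)\geq-\frac14Q(h)\geq-\frac14Q(\gamma)$. Therefore
\[
\nu(\rho_0-2\rho_\gamma)\geq2K(\gamma)>0,
\]
where $\gamma\not\equiv0$ because $\nu>0$.

Step 2: The bound $A\geq p^2$ holds because all terms in $A$ are nonnegative. For the other bound we use the trial states $(\gamma(\cdot-k),\pm\alpha(\cdot-k),\rho_0)$ from \cite{Old}. The translation leaves $Q$ unchanged. It raises the kinetic energy by $k^2\rho_\gamma$, since $\gamma$ is even. For the even functions $f=\gamma\pm\alpha$ and almost every $k$ we have
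\[
L(f(\cdot-k))=\hat{V_1\check f}(k)+\intp\Vhat_2(p)f(k-p)=(\Vhat*f)(k).
\]
Minimality gives $k^2\rho_\gamma+\rho_0\bigl(\nu+(\Vhat*f)(k)\bigr)\geq0$. By Step 1, $\nu+\Vhat*(\gamma\pm\alpha)\geq-p^2/2$ almost everywhere. Hence $A-B\geq p^2/2$ and $A+B\geq p^2/2+2\rho_0\Vhat$.

Step 3: Let $(g,a)\in\Gamma$ with $g\leq\kappa$, and let $\Omega$ be a bounded measurable set on which $\gamma$ is bounded. Put $u\coloneqq(g-\gamma)\one_\Omega$ and $w\coloneqq(a-\alpha)\one_\Omega$. Since $\Gamma$ is convex and $\rho_0>0$, the state $(\gamma+\epsilon u,\alpha+\epsilon w,\rho_0-\epsilon\intp u)$ is in $\DD_\kappa(\rho)$ for small $\epsilon>0$. Differentiating its energy at $\epsilon=0$ yields
\[
\int_\Omega dp\,\bigl(A(g-\gamma)+B(a-\alpha)\bigr)\geq0 .
\]
As $\Omega$ is arbitrary, the integrand is nonnegative almost everywhere. Letting $(g,a)$ run through a countable dense set completes the proof.
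\end{proof}

\section{Uniform Integrability}

We now show that the restricted minimizers cannot concentrate on small sets as the cutoff grows.

\begin{theorem}[Uniform integrability of the restricted minimizers]\label{thmUI}
For $1\leq\kappa<\infty$ let $(\gamma_\kappa,\alpha_\kappa,\rho_{0,\kappa})$ be an even minimizer in $\DD_\kappa(\rho)$. Then the family $(\gamma_\kappa)$ is uniformly integrable.
\end{theorem}

\begin{proof}
We omit the index $\kappa$ and use the notation of Theorem \ref{thmProp}.

Step 1: Comparison with $(g,a)=(0,0)$ gives $A\gamma+B\alpha\leq0$. Since $\abs{\alpha}\leq\gamma+1/2$, we obtain
\begin{equation}\label{eqgammabound}
\gamma\leq\frac{\abs{B}}{2(A-\abs{B})}\leq\frac{\abs{B}}{p^2}.
\end{equation}
By Lemmas \ref{lemInt} and \ref{lemApriori}, $B-\rho_0\Vhat_2$ is bounded in $L^2+L^\infty$ uniformly in $\kappa$. For every $\epsilon>0$ and every measurable set $\Omega$, it follows that
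\[
\int_\Omega dp\,\gamma\leq\int_{\abs{p}<\epsilon}dp\,\gamma+\frac{C}{\epsilon^2}\Bigl(\int_\Omega dp\,\abs{\Vhat_2}+\abs{\Omega}^{1/2}+\abs{\Omega}\Bigr).
\]
It remains to show that the first term on the right tends to zero with $\epsilon$, uniformly in $\kappa$.

Step 2: Suppose that $V\notin L^1$. We have $\cos(p\cdot x)\geq1/2$ for $\abs{p}<\epsilon$ and $\abs{x}<1/\epsilon$. Therefore
\[
\frac14\Bigl(\int_{\abs{p}<\epsilon}dp\,\gamma\Bigr)^2\int_{\abs{x}<1/\epsilon}dx\,V\leq Q(\gamma\one_{\{\abs{p}<\epsilon\}})\leq Q(\gamma)\leq C,
\]
and the integral of $V$ diverges as $\epsilon\to0$.

Step 3: Suppose that $V\in L^1$, so that we may take $V_2=0$. Then $L(f)=(\Vhat*f)(0)$, $\norm{\Vhat*f}_\infty^2\leq\Vhat(0)Q(f)$ and
\[
\abs{(\Vhat*f)(p)-(\Vhat*f)(0)}^2\leq Q(f)\intx V(x)\abs{e^{-ip\cdot x}-1}^2 .
\]
Thus $\abs{B}\leq C$, and $A$ and $B$ are continuous at the origin uniformly in $\kappa$. Moreover,
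\[
(A+B)(0)=2\rho_0\Vhat(0)\geq c,\qquad(A-B)(0)=2\nu+2L(\gamma)\geq c .
\]
Hence $A-\abs{B}\geq c/2$ on a ball around the origin that does not depend on $\kappa$. By \eqref{eqgammabound}, $\gamma\leq C$ on this ball.
\end{proof}

\section{Energy Comparison}

This section contains the argument for uniqueness. It rests on the following inequality for a single momentum, in which $\tau$ plays the role of $p^2$.

\begin{lemma}[One-mode inequality]\label{lemMode}
Let $\tau>0$, $A\geq\tau$ and $A-\abs{B}\geq\tau/2$. Let $E,\gamma,\alpha$ be as in \eqref{eqBog} and put $A_t\coloneqq(1-t)\tau+tA$. Then for all $t\in[0,1]$ and $(g,a)\in\Gamma$,
\begin{equation}\label{eqMode}
A_t(g-\gamma)+tB(a-\alpha)\geq-(1-t)^2(\tau+E)\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\tau=1$. For $s$ in a neighborhood of $[0,1]$ we have $A_s>\abs{sB}$. By \eqref{eqBog}, the minimum of $A_sg+sBa$ on $\Gamma$ is
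\[
m(s)\coloneqq\tfrac12(E_s-A_s),\qquad E_s\coloneqq\sqrt{A_s^2-s^2B^2}.
\]
The affine function $l(s)\coloneqq A_s\gamma+sB\alpha$ lies above $m$ and equals $m$ at $s=1$, so it is the tangent there. The left side of \eqref{eqMode} is at least $m(t)-l(t)$.

A direct calculation gives $E_s''=-B^2/E_s^3$. In particular $E_s$ is concave, so $E_s\geq1-s+sE$ on $[0,1]$. By Taylor's formula,
\[
l(t)-m(t)=\frac{B^2}{2}\int_t^1\frac{(s-t)\,ds}{E_s^3}\leq\frac{B^2}{2}\int_t^1\frac{(s-t)\,ds}{(1-s+sE)^3}=\frac{(1-t)^2B^2}{4E^2(1-t+tE)} .
\]
Inserting $B^2=(A-E)(A+E)=2E\gamma(A+E)$, we find
\begin{equation}\label{eqlm}
l(t)-m(t)\leq(1-t)^2\gamma\,\frac{A+E}{2E\min(1,E)} .
\end{equation}
The assumptions give $E^2\geq A^2-(A-\frac12)^2=A-\frac14\geq\frac34$. Consequently $\min(1,E)\geq\sqrt3/2$ and
\[
A+E\leq E(1+E)+\tfrac14\leq\tfrac43E(1+E).
\]
The fraction in \eqref{eqlm} is therefore at most $\frac{4}{3\sqrt3}(1+E)<1+E$.
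\end{proof}

For the rest of this section, $(\gamma,\alpha,\rho_0)$ is an even minimizer of the full problem in $\DD(\rho)$, and $\nu,A,B$ are as in Theorem \ref{thmProp}. By that theorem, \eqref{eqBog} holds almost everywhere with $E=\sqrt{A^2-B^2}$. In order to integrate \eqref{eqMode}, we have to express the linearized energy in momentum space. For $V,\Vhat\in L^1$ this is Fubini's theorem. The general case uses a truncation argument of Brezis and Browder \cite{BB}, which we include.

\begin{lemma}[Linearized energy]\label{lemLin}
Let $(\gamma',\alpha',\rho_0')$ be a state of finite energy with $\rho_0'>0$. Then $A\gamma'+B\alpha'$ is integrable and
\[
\intp(A\gamma'+B\alpha')=K(\gamma')+\nu\rho_{\gamma'}+\rho_0L(\gamma'+\alpha')+Q(\gamma',\gamma)+Q(\alpha',\alpha).
\]
\end{lemma}

\begin{proof}
Let $G\coloneqq\rho_0V_1+V\check\alpha\in L^1+L^2$, so that $\hat G=B-\rho_0\Vhat_2$. With $\alpha'=h'+b'$ as in \eqref{eqhb},
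\[
A\gamma'+B\alpha'=(p^2+\nu+\rho_0\Vhat_1+\Vhat*\gamma)\gamma'+\rho_0\Vhat_2(\gamma'+\alpha')+\hat Gh'+\hat Gb' .
\]
The first and third terms are covered by Lemma \ref{lemInt}. The second is integrable because $L(\gamma'+\alpha')$ is finite. Let $u\in H^1$ be the inverse Fourier transform of $b'$. As $Q(b')<\infty$, Lemma \ref{lemInt} gives $Gu\in L^1$. It remains to prove that
\begin{equation}\label{eqPars}
\intp\hat G\,\overline{\hat u}=\intx G\,\overline u
\end{equation}
with an absolutely convergent left side.

We first check that $G\in H^{-1}$. Outside a set $N$ of finite measure we have $\gamma\leq1$, $\abs{\Vhat_2}\leq1$ and $\Vhat*\gamma\leq C$. There $\abs{B}=2E\abs{\alpha}\leq2A\sqrt{2\gamma}$ and $A\leq C(1+p^2)$, so
\[
\frac{\abs{\hat G}^2}{1+p^2}\leq C(1+p^2)\gamma+C\abs{\Vhat_2}\in L^1 .
\]
On $N$, the function $\hat G\in L^2+L^\infty$ is square integrable. Hence $G\in H^{-1}$, and the left side of \eqref{eqPars} converges absolutely and is continuous in $u\in H^1$.

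If $u\in H^1$ is bounded, convolve it with a Gaussian approximate identity. The resulting functions have Fourier transforms in $L^1\cap L^2$, so they satisfy \eqref{eqPars}. They converge to $u$ in $H^1$ and boundedly almost everywhere, which proves \eqref{eqPars} for $u$ because $G\in L^1+L^2$. In general, truncate the real and imaginary parts of $u$ at the heights $\pm n$. The truncations converge to $u$ in $H^1$ and pointwise, and they are dominated by $\abs{u}$. Since $Gu\in L^1$, both sides of \eqref{eqPars} converge.
\end{proof}

\begin{theorem}[Comparison with states with a smaller condensate]\label{thmComp}
Let $0<t\leq1$, and let $(\gamma',\alpha',t\rho_0)\neq(\gamma,\alpha,\rho_0)$ be a state of any total density $\rho'$. Then
\begin{equation}\label{eqComp}
\EE(\gamma',\alpha',t\rho_0)-\EE(\gamma,\alpha,\rho_0)+t\nu(\rho'-\rho)>\frac{(1-t)^2}{2}\,Q(\alpha).
\end{equation}
\end{theorem}

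\begin{proof}
We may assume that the energy of the state is finite. Put $W\coloneqq Q(\gamma)+Q(\alpha)$ and $A_t\coloneqq(1-t)p^2+tA$. Lemma \ref{lemLin} gives
\begin{align*}
\intp(A_t\gamma'+tB\alpha')&=K(\gamma')+t\nu\rho_{\gamma'}+t\rho_0L(\gamma'+\alpha')+tQ(\gamma',\gamma)+tQ(\alpha',\alpha),\\
\intp(A_t\gamma+tB\alpha)&=K(\gamma)+t\nu\rho_\gamma-t\nu\rho_0+tW .
\end{align*}
Let $\Delta$ be the left side of \eqref{eqComp}. Using these two formulas and $\rho'-\rho=(t-1)\rho_0+\rho_{\gamma'}-\rho_\gamma$, and completing the squares, we obtain the identity
\begin{equation}\label{eqIdentity}
\begin{split}
\Delta&=\intp\bigl(A_t(\gamma'-\gamma)+tB(\alpha'-\alpha)\bigr)+(1-t)^2\Bigl(\nu\rho_0-\frac W2\Bigr)\\
&\quad+\frac12Q(\gamma'-t\gamma)+\frac12Q(\alpha'-t\alpha).
\end{split}
\end{equation}

If $t=1$, the integral is strictly positive, because the pointwise minimizer \eqref{eqBog} is unique and $(\gamma',\alpha')\neq(\gamma,\alpha)$. This proves the claim in that case.

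Let $t<1$. Lemma \ref{lemLin} for the minimizer itself, combined with $A\gamma+B\alpha=-E\gamma$, shows that
\begin{equation}\label{eqVirial}
\nu\rho_0=W+\nu\rho_\gamma+\intp(p^2+E)\gamma .
\end{equation}
By \eqref{eqABbound}, Lemma \ref{lemMode} applies with $\tau=p^2$ for almost every $p$. The integral in \eqref{eqIdentity} is therefore at least $-(1-t)^2\intp(p^2+E)\gamma$. This loss is cancelled by the last term in \eqref{eqVirial}, and we are left with
\[
\Delta\geq(1-t)^2\Bigl(\frac W2+\nu\rho_\gamma\Bigr)>\frac{(1-t)^2}{2}\,Q(\alpha).\qedhere
\]
\end{proof}

\section{Counterexamples}\label{secEx}

In this section we prove Theorem \ref{thmOpt}. All potentials are real and even Schwartz functions, so the integrals in \eqref{eqE} converge absolutely whatever the signs of $V$ and $\Vhat$. We keep the notation $K,L,Q$ and the decomposition \eqref{eqhb}.

\begin{proof}[Proof of Theorem \ref{thmOpt} (1)]
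The idea is to spread $\Vhat$ over a large and sparse set, so that the energy is proportional to $-\rho_0\sqrt{\rho_\gamma}$ to leading order.

Fix a Schwartz function $w\geq0$ with $\norm{w}_2=1$ such that $\hat w\geq0$ is supported in $\{\abs{p}<1/2\}$. One may take $w=\check\chi^2$ for a suitable even bump function $\chi\geq0$. For $n\geq2$ and a unit vector $\omega$, set
\[
\varphi(x)\coloneqq\frac1{\sqrt n}\sum_{j=1}^ne^{i4^j\omega\cdot x},\qquad V\coloneqq\lambda w\abs{\varphi}^2,\qquad\lambda\coloneqq16^n,\qquad\rho\coloneqq n .
\]
Then $\Vhat=\lambda(\hat w+u)$ with $u\coloneqq\frac1n\sum_{j\neq l}\hat w(\cdot-(4^j-4^l)\omega)$, so \eqref{eqV} holds. The numbers $4^j-4^l$ with $j\neq l$ are distinct nonzero integers. Hence $\hat w$ and all its translates in $u$ have disjoint supports, and
\[
\norm{u}_2^2=1-\frac1n,\qquad\norm{u}_\infty\leq\frac Cn,
\]
where constants are now independent of $n$. A sum of three powers of $4$ determines its summands up to order, so the mean of $\abs{\varphi}^6$ over a period is at most $6$.

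Consider the state in $\DD(n)$ with $\alpha=-\sqrt{n/3}\,u$ and $\gamma=\alpha^2$. It has $\rho_\gamma=(n-1)/3$ and $\norm{\gamma}_\infty\leq C/n$, and $\gamma$ is supported in $\{\abs{p}\leq4^n\}$. Therefore
\begin{gather*}
K(\gamma)\leq\lambda n,\qquad L(\gamma)\leq C\lambda,\qquad L(\alpha)=-\lambda\Bigl(1-\frac1n\Bigr)\sqrt{\frac n3},\\
Q(\gamma)\leq\norm{V}_\infty\norm{\gamma}_2^2\leq C\lambda n,\qquad Q(\alpha)=\frac{\lambda n}{3}\intx w^3\abs{\varphi}^2(\abs{\varphi}^2-1)^2\leq C\lambda n .
\end{gather*}
This shows $e(n)\leq-\lambda\bigl(\frac{2}{3\sqrt3}n^{3/2}-Cn\bigr)$. On the other hand, \eqref{eqhbbounds} and the Cauchy--Schwarz inequality give, for every state,
\[
\EE(\gamma,\alpha,\rho_0)\geq\rho_0L(\gamma+\alpha)\geq-\lambda\rho_0\bigl(\tfrac12w(0)+\sqrt{\rho_\gamma}\bigr).
\]
For a minimizer, $y\coloneqq\rho_\gamma/n$ thus satisfies $(1-y)\sqrt y\geq\frac{2}{3\sqrt3}-Cn^{-1/2}$. On $[0,1]$, the function $(1-y)\sqrt y$ attains its maximum $\frac{2}{3\sqrt3}$ only at $y=1/3$. Hence $\rho_0/\rho\to2/3$ as $n\to\infty$.
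\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOpt} (2)]
Choose a real and even Schwartz function $f$ with $\norm{f}_2=1$ such that $\check f$ is supported in $\{V_0<0\}$. Fix $\lambda$ so large that $\intp p^2f^2+\frac12Q(f)<0$. The state $(\rho f^2,\sqrt\rho f,0)$ shows that $e(\rho)\leq-c\rho$ for small $\rho$.

Let $(\gamma,\alpha,\rho_0)$ be a minimizer and suppose that $\rho_0>0$. Then $(s^2\gamma,s\alpha,\rho-s^2\rho_\gamma)$ belongs to $\DD(\rho)$ for $s\geq1$ close to $1$. For $\rho\leq1$ we have $\abs{L(\gamma)}+\abs{L(\alpha)}\leq C\sqrt\rho$ and $0\leq Q(\gamma)\leq C\rho^2$. The derivative of the energy at $s=1$ is therefore
\[
2K(\gamma)+Q(\alpha)+O(\rho^{3/2})=2e(\rho)+O(\rho^{3/2}).
\]
For small $\rho$ this is negative, a contradiction. Thus $\rho_0=0$. We have $\alpha\not\equiv0$ because the energy is negative, and so $(\gamma,-\alpha,0)$ is a second minimizer.
\end{proof}

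\begin{proof}[Proof of Theorem \ref{thmOpt} (3)]
We construct a potential for which low energy requires a large $\rho_\gamma$, while the Euler--Lagrange equations force $\rho_\gamma$ to be bounded.

Step 1: Let $0\leq w\in C_c^\infty(\RR)$ be even with $\int w=1$ and $w(0)=0$. Then $\hat w$ takes negative values, and $\min\hat w=\hat w(k)=-\beta$ for some $k\neq0$ and $0<\beta<1$. Let $\eta\in C_c^\infty(\RR^2)$ be supported in the unit disc with $\eta\geq0$, $\hat\eta\geq0$ and $\int\eta=1$. For $0<\epsilon\leq\delta^2\leq1$ and $x=(x_1,x_\perp)\in\RR\times\RR^2$, set
\[
V(x)\coloneqq\epsilon\,w(x_1)\,\delta^{-2}\eta(x_\perp/\delta),\qquad\mu\coloneqq k^2/\beta .
\]
In this proof, constants depend on neither $\epsilon$ nor $\delta$. We have $\Vhat(0)=\epsilon$, $\Vhat\geq-\epsilon\beta=\Vhat(k,0,0)$ and $\norm{V}_2\leq C\sqrt\epsilon$.

Take $\rho=\mu/\epsilon$ and let $\gamma=\alpha$ have mass $m\coloneqq k^2/(6\epsilon)$ and concentrate at $(k,0,0)$. In the limit we obtain
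\begin{equation}\label{eqExUpper}
\inf_\DD\FF\leq-\frac{\mu^2}{2\epsilon}+k^2m-2\epsilon\beta\Bigl(\frac\mu\epsilon-m\Bigr)m+\epsilon m^2\leq-\frac{\mu^2}{2\epsilon}-\frac{k^4}{12\epsilon}.
\end{equation}
Conversely, $Q\geq0$, $0\leq\gamma+h\leq2\gamma$ and $\norm{b}_2^2\leq\rho_\gamma$ imply for every state that
\begin{equation}\label{eqExLower}
\FF(\gamma,\alpha,\rho_0)\geq\frac\epsilon2\rho^2-\mu\rho-2\epsilon\beta\rho_0\rho_\gamma-C\rho_0\sqrt{\epsilon\rho_\gamma}.
\end{equation}
With $r\coloneqq\epsilon\rho$ and $4\rho_0\rho_\gamma\leq\rho^2$, this gives $\epsilon\FF\geq\frac{1-\beta}{2}r^2-\mu r-Cr^{3/2}$. Thus $\FF$ is bounded from below, and $\epsilon\rho\leq C$ for all states of negative energy.

Step 2: Suppose that $(\gamma,\alpha,\rho_0)$ is a minimizer. Define $A$ and $B$ by \eqref{eqAB} with $\nu\coloneqq\epsilon\rho-\mu$. The variation in Step 3 of the proof of Theorem \ref{thmProp}, now with $\rho_0$ held fixed, shows that $(\gamma(p),\alpha(p))$ minimizes $A(p)g+B(p)a$ on $\Gamma$ for almost every $p$. A minimum exists only if $A(p)\geq\abs{B(p)}$, so $A\pm B\geq0$ everywhere by continuity. Moreover,
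\[
\intx V\bigl(\rho_0+\abs{\check\gamma}+\abs{\check\alpha}\bigr)\leq2\epsilon\rho+\norm{V}_2\sqrt{\rho_\gamma}\leq C .
\]
Hence the functions $A\pm B-p^2$ are bounded by $C$. Since $\abs{x_\perp}\leq\delta$ on the support of $V$, their Hessians with respect to $p_\perp$ are bounded by $C\delta^2$. Fix $\delta$ such that $C\delta^2\leq1$. Then the Hessians of $A\pm B$ in $p_\perp$ are at least $1$. If $q_\pm(p_1)$ denote the minimum points at fixed $p_1$, it follows that
\[
(A\pm B)(p)\geq\tfrac12\abs{p_\perp-q_\pm(p_1)}^2 .
\]
In particular, $A>\abs{B}$ and \eqref{eqBog} hold almost everywhere.

Step 3: For $\abs{p}\geq R$, with a large constant $R$, we get $\gamma\leq\alpha^2=B^2/(4E^2)\leq C\abs{p}^{-4}$. For $\abs{p}\leq R$ we get
\[
\gamma\leq\frac{A}{2E}\leq\frac12\sqrt{\frac{A}{A-\abs{B}}}\leq\sum_\pm\frac{C}{\abs{p_\perp-q_\pm(p_1)}} .
\]
This singularity is integrable in the plane, so $\rho_\gamma\leq C$. Now \eqref{eqExLower} yields $\FF(\gamma,\alpha,\rho_0)\geq-\mu^2/(2\epsilon)-C\epsilon^{-1/2}$, which contradicts \eqref{eqExUpper} for small $\epsilon$.
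\end{proof}

\section{Conclusion}

We return to potentials satisfying \eqref{eqV}, remove the cutoff and combine the previous results.

\begin{lemma}[Removing the cutoff]\label{lemCut}
For every $\rho>0$ we have $e_\kappa(\rho)\to e(\rho)$ as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
Clearly $e_\kappa(\rho)\geq e(\rho)$. Let $(\gamma,\alpha,\rho_0)\in\DD(\rho)$ have negative energy. Then $\rho_0>0$, and $L(\gamma+\alpha)$ is finite. Set $\gamma$ and $\alpha$ equal to zero on $\Omega_\kappa\coloneqq\{\gamma>\kappa\}$ and add the removed mass to the condensate. The new state is in $\DD_\kappa(\rho)$. Since $\abs{\alpha}\leq2\gamma$ on $\Omega_\kappa$, Lemma \ref{lemInt} gives $Q(\gamma\one_{\Omega_\kappa})+Q(\alpha\one_{\Omega_\kappa})\to0$. The changes in $K$, $L$ and $\rho_0$ tend to zero by dominated convergence. Hence $\limsup_{\kappa\to\infty}e_\kappa(\rho)\leq\EE(\gamma,\alpha,\rho_0)$. As $e(\rho)<0$, taking the infimum over such states proves the claim.
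\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Step 1: By Lemma \ref{lemCut}, the even restricted minimizers form a minimizing sequence in $\DD(\rho)$. Theorem \ref{thmUI} and Lemma \ref{lemComp} with $\kappa=\infty$ show that a minimizer exists.

Let $X'$ and $X''$ be two minimizers, with condensate densities $\rho_0'\leq\rho_0''$. Both densities are positive by Lemma \ref{lemApriori}. The average $X$ of $X''$ and its reflection is an even minimizer with condensate density $\rho_0''$. By Theorem \ref{thmComp}, every other state in $\DD(\rho)$ with condensate density in $(0,\rho_0'']$ has strictly larger energy than $X$. Therefore $X'=X=X''$, which proves the first statement.

Step 2: Let $V\in L^1$ and $v\coloneqq\Vhat(0)>0$. For states of finite energy,
\begin{equation}\label{eqPos}
\EE+\frac v2\rho^2=K(\gamma)+\frac v2(\rho^2-\rho_0^2)+\rho_0L(\gamma)+\frac12Q(\gamma)+\frac12\intx V\abs{\rho_0+\check\alpha}^2 .
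\end{equation}
All terms on the right are nonnegative, and their sum vanishes only for the vacuum $(0,0,0)$. Thus the vacuum is the unique minimizer of $\FF$ for $\mu\leq0$.

Next we show that $\bar e(\rho)=e(\rho)+v\rho^2/2$ is continuous on $[0,\infty)$ and grows quadratically. Continuity at zero follows from $0\leq\bar e(\rho)\leq v\rho^2/2$. Let $(\gamma,\alpha,\rho_0)$ be the minimizer at density $\rho>0$, and let $0<s<1$. Adding particles to the condensate of a minimizer lowers $\EE$, because $\nu>0$. Together with the trial state $(s\gamma,s\alpha,s\rho_0)$, this gives
\[
e(\rho)\leq e(s\rho)\leq s^2e(\rho)+s(1-s)K(\gamma).
\]
By Lemma \ref{lemLower}, $e(\rho)$ and $K(\gamma)$ are locally bounded in $\rho$, so $e$ is continuous. For the growth, keep only the last term in \eqref{eqPos} and replace $V$ by $V_*\coloneqq\min(V,1)$. Since $\norm{\check h}_\infty\leq\rho_\gamma$, $\norm{\check b}_2^2\leq\rho_\gamma$ and $\rho_0-\rho_\gamma>\rho/3$, we find
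\[
\sqrt{2\bar e(\rho)}\geq\frac\rho3\norm{V_*}_1^{1/2}-\sqrt\rho .
\]
Consequently $\bar e(\rho)-\mu\rho$ attains its minimum on $[0,\infty)$, and $\FF$ has a minimizer for every $\mu$.

Step 3: Let $\mu>0$. Then $\inf\FF\leq\FF(0,0,\mu/v)<0$, so every minimizer of $\FF$ has positive density and is the minimizer of $\EE$ at that density. In particular, it is even and has a positive condensate density. Suppose that there are two different minimizers. We can write them as $(\gamma,\alpha,\rho_0)$ and $(\gamma',\alpha',t\rho_0)$ with $0<t\leq1$, with total densities $\rho$ and $\rho'$. Varying $\rho_0$ in the first one gives
\begin{equation}\label{eqmu}
\mu=v\rho-\nu .
\end{equation}
We also have $-L(\alpha)=\nu+L(\gamma)\geq\nu$, so $Q(\alpha)\geq L(\alpha)^2/v\geq\nu^2/v$ by the Cauchy--Schwarz inequality. Using \eqref{eqmu} and Theorem \ref{thmComp}, we obtain
\begin{align*}
0&=\FF(\gamma',\alpha',t\rho_0)-\FF(\gamma,\alpha,\rho_0)\\
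&=\EE(\gamma',\alpha',t\rho_0)-\EE(\gamma,\alpha,\rho_0)+\nu(\rho'-\rho)+\frac v2(\rho'-\rho)^2\\
&>\frac{(1-t)^2\nu^2}{2v}+(1-t)\nu(\rho'-\rho)+\frac v2(\rho'-\rho)^2\\
&=\frac{1}{2v}\bigl((1-t)\nu+v(\rho'-\rho)\bigr)^2 .
\end{align*}
This is a contradiction, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
The minimizer is even, so Theorem \ref{thmProp} applies with $\kappa=\infty$. It gives the second property and \eqref{eqBog}, hence $\alpha^2=\gamma^2+\gamma$. The symmetry statement follows from uniqueness.

Let $V\in L^1$. Step 3 of the proof of Theorem \ref{thmUI} is also valid for $\kappa=\infty$. With \eqref{eqABbound}, it shows that $\abs{B}\leq C$ and $E\geq A-\abs{B}\geq c(1+p^2)$. Thus $\gamma\leq\alpha^2=B^2/(4E^2)\leq C(1+p^2)^{-2}$.

For the last property, let $\rho(\mu)$ be the minimum point of $\bar e(\rho)-\mu\rho$ on $[0,\infty)$, which is unique by Theorem \ref{thmMain}. As $\bar e$ is continuous and grows quadratically, the map $\mu\mapsto\rho(\mu)$ is locally bounded and has a closed graph, so it is continuous. It vanishes for $\mu\leq0$, and $\rho(\mu)>\mu/v$ for $\mu>0$ by \eqref{eqmu}. Hence it maps $(0,\infty)$ onto itself.

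At every $\rho>0$, the graph of $\bar e$ therefore has a supporting line that touches it nowhere else, which proves strict convexity. If $\mu$ is the slope of any supporting line at $\rho$, the minimizer in $\DD(\rho)$ minimizes $\FF$, and $\mu$ is determined by \eqref{eqmu}. A convex function with a unique supporting line at each point is continuously differentiable. Finally, $\bar e'(\rho(\mu))=\mu$ for all $\mu>0$, so $\bar e'$ maps $(0,\infty)$ onto itself.
\end{proof}

\begin{remark}
At positive temperature, uniqueness fails in general \cite{NRS1,NRS2}. Our argument breaks down already in Step 1 of the proof of Theorem \ref{thmProp}, since transferring particles to the condensate costs entropy. We do not address the existence of minimizers at positive temperature under \eqref{eqV}.
\end{remark}

\begin{remark}
The potential in Theorem \ref{thmOpt} (3) is supported in a thin tube, and the proof depends on this shape. We do not know whether the ground state can fail to be unique for a radial potential $V\geq0$ whose Fourier transform changes sign.
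\end{remark}

\begin{thebibliography}{99}

\bibitem{Bog} N. N. Bogoliubov, \emph{On the theory of superfluidity}, J. Phys. (USSR) \textbf{11} (1947), 23--32.

\bibitem{Bre} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{BB} H. Brezis and F. E. Browder, \emph{A property of Sobolev spaces}, Comm. Partial Differential Equations \textbf{4} (1979), 1077--1083.

\bibitem{CS} R. H. Critchley and A. Solomon, \emph{A variational approach to superfluidity}, J. Stat. Phys. \textbf{14} (1976), 381--393.

\bibitem{Gir} M. Girardeau, \emph{Ground state of the charged Bose gas}, Phys. Rev. \textbf{127} (1962), 1809--1818.

\bibitem{GA} M. Girardeau and R. Arnowitt, \emph{Theory of many-boson systems: Pair theory}, Phys. Rev. \textbf{113} (1959), 755--761.

\bibitem{MN} N. Mokrza\'nski and M. Napi\'orkowski, \emph{The Bogoliubov-Bose-Hubbard model: existence of minimizers and absence of quantum phase transition}, arXiv:2410.14394.

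\bibitem{NRS1} M. Napi\'orkowski, R. Reuvers and J. P. Solovej, \emph{The Bogoliubov free energy functional I: Existence of minimizers and phase diagram}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 1037--1090.

\bibitem{NRS2} M. Napi\'orkowski, R. Reuvers and J. P. Solovej, \emph{The Bogoliubov free energy functional II: The dilute limit}, Comm. Math. Phys. \textbf{360} (2018), 347--403.

\bibitem{Old} J. Oldenburg, \emph{On ground states of the Bogoliubov energy functional: A direct proof}, J. Math. Phys. \textbf{62} (2021), 071902.

\bibitem{SS} A. S\"ut\H{o} and P. Sz\'epfalusy, \emph{Variational wave functions for homogenous Bose systems}, Phys. Rev. A \textbf{77} (2008), 023606.

\end{thebibliography}

\end{document}
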